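\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rbar}{\overline{\rho}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorema*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{alg}[equation]{Algorithm}

\begin{document}
\title[Hecke eigenvalues in subexponential time]{Computing Hecke eigenvalues for $\GL_n$ in quantum subexponential time}
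\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hecke eigenvalues at a prime of norm $q$ of a cohomological cusp form on $\GL_n$ over a totally real or CM field can be computed exactly by a quantum algorithm in time subexponential in $\log q$. The algorithm uses no geometry. It applies to any compatible system of Galois representations with polynomially bounded traces, and starts from finitely many Euler factors.
\end{abstract}

\maketitle

Hecke eigenvalues are usually computed in the cohomology of an arithmetic group. This is done with modular symbols for elliptic and Bianchi modular forms \cite{Cremona}, and with their analogues in higher rank for $\GL_n$ \cite{AR,Gunnells}. For Hilbert modular forms, Greenberg and Voight \cite{GV} use the cohomology of a Shimura curve, which Ba\"it and Page \cite{BP} have recently computed in quasi-linear time. In each of these methods the Hecke operator at a prime $\fp$ of norm $q$ is a sum over more than $q$ cosets. The running time is therefore exponential in $\log q$, although both $\fp$ and the eigenvalue can be written with $O(\log q)$ bits.

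Much faster algorithms come from Galois representations. Schoof \cite{Schoof} and Pila \cite{Pila} compute traces of Frobenius on an abelian variety in time polynomial in $\log q$, by computing them modulo all primes $\ell\ll\log q$. Couveignes, Edixhoven and their collaborators \cite{CE}, followed by Bruin \cite{Bruin}, extended this to elliptic modular forms of higher weight. These algorithms find the mod $\ell$ representation among the torsion points of an abelian variety. For a general Bianchi form, or a general form on $\GL_3$ over $\Q$, there is no such geometry to use: the Galois representations are constructed by congruences \cite{HLTT,Scholze}, and they are not known to occur in the cohomology of any variety. To our knowledge, no algorithm with running time $q^{o(1)}$, classical or quantum, was known for these forms.

In this article we show that the mere existence of the Galois representations is enough to give one.

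\begin{theorema*}
Let $F$ be a totally real or CM field and let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\mathbb{A}_F)$. There is a quantum algorithm which, given a prime $\fp$ of norm $q$ at which $\pi$ is unramified, computes the Hecke eigenvalues of $\pi$ at $\fp$ exactly, in time
\[ \exp\bigl((\log q)^{1-\delta+o(1)}\bigr),\qquad \delta=\frac{1}{n^2+2}. \]
If $n=2$ and $\pi$ does not have complex multiplication, one may take $\delta=1/2$.
\end{theorema*}

The algorithm needs the eigenvalues of $\pi$ at a finite set of primes which does not depend on $\fp$. Thus a cohomological computation such as that of \cite{GV} has to be made only once. In fact automorphy plays no role, and Theorems \ref{main} and \ref{sharp} below are stated for compatible systems.

The idea is to trade the number of primes $\ell$ for depth. Without geometry, we can find the field cut out by a mod $\ell$ representation only by exhaustive search, at a cost of $\exp(\ell^{O(1)})$. This rules out primes as large as $\log q$. We show, however, that passing from the modulus $\ell$ to the modulus $\ell^m$ costs only a further factor $\ell^{O(m)}$, \emph{with an exponent independent of $\ell$}. We then use the primes $\ell\le y$ with $m\approx(\log q)/y$, and choose $y$ to balance the two costs.

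That finitely many traces determine an $\ell$-adic character is a lemma of Faltings \cite{Faltings}; it underlies the Faltings--Serre method used in \cite[\S7]{GV}. Alp\"oge and Lawrence \cite[Theorem 6.5]{AL} use it to compute traces modulo $\ell^m$ in finite time by enumeration, and Arg\'aez-Garc\'ia and Cremona \cite{AC} recover information on $2$-adic representations of rank two from a few traces. Prime power moduli appear in Schoof's algorithm in work of Couveignes and Morain \cite{CM}. Kedlaya \cite{Kedlaya} has used quantum computation of class groups to find zeta functions of curves. Our quantum subroutines are those of Shor \cite{Shor} and of Biasse and Song \cite{BS}. We do not obtain a classical algorithm, nor polynomial time; see \S\ref{S:comments}.

In \S\ref{S:systems} we define compatible systems and state our results precisely. In \S\ref{S:traces} we study the fields cut out by a trace modulo $\ell^m$, and in \S\ref{S:fields} we collect algorithms for number fields. The tower of these fields is computed in \S\ref{S:tower}, and the general theorem is deduced in \S\ref{S:eigen}. In \S\ref{S:irred} we improve the exponent for residually irreducible systems.

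\section{Automorphic forms and compatible systems}\label{S:systems}

Let $F$ and $E$ be number fields and let $S$ be a finite set of rational primes. We write $\Z_K$ and $d_K$ for the ring of integers and the discriminant of a number field $K$. By a \emph{compatible system} of rank $n$ we mean a family of monic polynomials $Q_\fp\in E[X]$ of degree $n$, indexed by the primes $\fp$ of $F$ not above $S$, with the following properties.
\begin{enumerate}
\item[(i)] For each prime $\ell\notin S$ and each embedding $\lambda:E\to\overline{\Q}_\ell$ there is a continuous representation $\rho_\lambda:\Gal(\overline F/F)\to\GL_n(\overline{\Q}_\ell)$ which is unramified at every $\fp$ not above $S\cup\{\ell\}$ and satisfies there
\[ \det(X-\rho_\lambda(\Frob_\fp))=\lambda(Q_\fp). \]
\item[(ii)] There is an integer $c$ such that, with $q=N\fp$, the coefficients of $q^cQ_\fp$ lie in $\Z_E$ and all their complex absolute values are at most $q^{2c}$.
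\end{enumerate}
We assume nothing about irreducibility or about the restriction of $\rho_\lambda$ to the primes above $\ell$.

Suppose that $F$ is totally real or CM and that $\pi$ is regular algebraic and cuspidal. Let $S$ contain the primes above which $F$ or $\pi$ ramifies, let $a_{\fp,i}$ be the eigenvalue on $\pi$ of the $i$th standard Hecke operator at $\fp$, and put
\[ Q_\fp(X)=\sum_{i=0}^n(-1)^iq^{i(i-1)/2}a_{\fp,i}X^{n-i}. \]
By Clozel \cite[Th\'eor\`eme 3.13]{Clozel}, the $a_{\fp,i}$ lie in a number field $E$ and their conjugates again belong to cuspidal representations. These are unitary up to twist, so the trivial bound on Hecke eigenvalues gives the estimate in (ii). The integrality in (ii) holds because each Hecke operator, multiplied by a fixed power of $q$, preserves a lattice in the Betti cohomology to which $\pi$ contributes. Property (i) is the theorem of Harris, Lan, Taylor and Thorne \cite[Theorem A]{HLTT} and of Scholze \cite{Scholze}. So the $Q_\fp$ form a compatible system.

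From now on we fix a compatible system. Implied constants may depend on it, but never on $\ell$, $m$ or $\fp$. We enlarge $S$ so that it contains the primes ramified in $F$ and the primes up to $2n+2$. A prime $\ell\notin S$ is called \emph{split} if it splits completely in $E$. Algorithms are quantum algorithms which succeed with probability at least $2/3$, and running times are stated for large $q$.

\begin{theorem}\label{main}
There are a constant $B$, depending only on $F,E,n,S$, and an algorithm which, given $F,E,n,S,c$, the polynomials $Q_\fq$ with $N\fq\le B$, and a prime $\fp$ of norm $q$ not above $S$, computes $Q_\fp$ in time
\[ \exp\Bigl(O\bigl((\log q)^{1-1/(n^2+2)}\log\log q\bigr)\Bigr). \]
\end{theorem}

Call a split prime $\ell$ \emph{irreducible} if the reduction $\rbar_\lambda$ is absolutely irreducible for every $\lambda:E\to\Q_\ell$.

\begin{theorem}\label{sharp}
Suppose that $n\ge2$ and that the irreducible primes have positive lower natural density. Then $Q_\fp$ can be computed from the same data in time
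\[ \exp\Bigl(O\bigl((\log q)^{1-1/n}(\log\log q)^4\bigr)\Bigr). \]
\end{theorem}

\section{Traces modulo prime powers}\label{S:traces}

We first recall two facts. If a number field $K$ of degree $d$ is unramified outside a set $\Sigma$ of rational primes, then Hensel's bound on the different gives
\begin{equation}\label{disc}
\log|d_K|\le d\sum_{p\in\Sigma}\log(pd).
\end{equation}

\begin{theorem}\label{cheb}
There is an absolute constant $C$ with the following property. For every Galois extension $L/k$ of number fields and every integer $M\ge1$, each conjugacy class of $\Gal(L/k)$ is the Frobenius class of a prime $\fq\nmid Md_L$ of $k$ with $N\fq\le C(\log(3M|d_L|))^C$.
\end{theorem}

\begin{remark}
Under the generalized Riemann hypothesis this follows from the effective Chebotarev theorem of Lagarias and Odlyzko \cite{LO}. A fixed zero-free half-plane for Dedekind zeta functions suffices, by Frei, Sofos and Widmer \cite[Theorem 1.1]{FSW}. Cureton and Thorner \cite[Theorem 1.1]{CT}, building on \cite{OpenAI}, have shown that no Dedekind zeta function vanishes for $\operatorname{Re}s>31/32$. A reader who prefers not to rely on these recent preprints may regard our results as conditional on the generalized Riemann hypothesis.
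\end{remark}

Fix a split prime $\ell$ and an embedding $\lambda:E\to\Q_\ell$, and write $\rho=\rho_\lambda$. A finite extension of $F$ is \emph{admissible} if it is unramified at all finite primes not above $S\cup\{\ell\}$. Let $G$ be the Galois group over $F$ of the union of the admissible extensions. By continuity, the trace of $\rho$ is a function
\[ t:G\to\Z_\ell. \]

The group $G$ acts on functions by $(gu)(x)=u(xg)$. If $u$ is a continuous function on $G$ with values in $\Z_\ell$ or $\Z/\ell^m\Z$, its \emph{rank} is the least number of generators of the $\Z_\ell$-module spanned by the $gu$. We will use repeatedly that a subquotient of a $\Z_\ell$-module with $r$ generators again has $r$ generators. If $u$ is a class function, then its stabilizer is a normal subgroup of $G$, and $u$ factors through the quotient.

Let $T$ be the module spanned by the translates of $t$. Each translate is a linear combination of the $n^2$ matrix entries of $\rho$, and $\Q_\ell$-valued functions which are independent over $\Q_\ell$ remain so over $\overline\Q_\ell$. So $T$ is a bounded submodule of a $\Q_\ell$-vector space of dimension at most $n^2$, and hence is free of rank at most $n^2$.

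For $m\ge0$, let $t_m$ be the reduction of $t$ modulo $\ell^m$. Let $T_m$ be the module spanned by its translates, which is a quotient of $T$, and let $K_m$ be the fixed field of its stabilizer. We obtain a tower of admissible Galois extensions
\[ F=K_0\subset K_1\subset K_2\subset\cdots. \]
By the \emph{table} of $t_m$ we mean the field $K_m$ together with the values of $t_m$ on $\Gal(K_m/F)$.

\begin{lemma}\label{tower}
Let $F'=K_1(\mu_\ell)$.
\begin{enumerate}
\item[(a)] The kernel of $T_{m+1}\to T_m$ has order at most $\ell^{n^2}$, and $[K_{m+1}:K_m]\le\ell^{n^2}$.
\item[(b)] The group $\Gal(K_mF'/F')$ is an $\ell$-group with at most $2n^4$ generators.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel in (a) is killed by $\ell$ and has at most $n^2$ generators. The orbit of $t_{m+1}$ under the stabilizer of $t_m$ lies in one coset of this kernel. This proves (a).

If $g$ fixes $K_1$, then $t(g^i)\equiv n\pmod\ell$ for all $i$. As $\ell>n$, the characteristic polynomial of $\rho(g)$ is congruent to $(X-1)^n$. Hence $\rho(g)^{\ell^j}\in1+\ell^m\Z_\ell[\rho(g)]$ for large $j$, and then $g^{\ell^j}$ fixes $t_m$. So the group in (b) is an $\ell$-group.

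Since $G$ acts on $T_m$ through its action on $T$, this group is a quotient of a closed pro-$\ell$ subgroup $H$ of $\GL_r(\Z_\ell)$, where $r\le n^2$. The image of $H$ in $\GL_r(\F_\ell)$ has order at most $\ell^{r^2}$, so it has at most $r^2$ generators. For odd $\ell$, every closed subgroup of $1+\ell\M_r(\Z_\ell)$ has at most $r^2$ topological generators \cite[Theorems 3.8 and 5.2]{DDMS}. This proves (b).
\end{proof}

By (\ref{disc}) and Theorem \ref{cheb}, there is a constant $C_0=C_0(F,n,S)$ such that the primes $\fq$ of $F$ not above $S\cup\{\ell\}$ with $N\fq\le\ell^{C_0}$ represent all Frobenius classes in all admissible Galois extensions of degree at most $\ell^{2n^2}$. We call them the \emph{test primes} for $\ell$. They do not depend on $m$. The next lemma is Faltings's argument \cite[Satz 5]{Faltings}, carried out modulo $\ell^m$.

\begin{lemma}\label{faltings}
Let $u:G\to\Z/\ell^m\Z$ be a continuous class function of rank at most $n^2$. If $u(\Frob_\fq)=t_m(\Frob_\fq)$ for all test primes $\fq$, then $u=t_m$.
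\end{lemma}

\begin{proof}
The difference $u-t_m$ has rank at most $2n^2$. Suppose it is nonzero, and let $j<m$ be maximal such that $\ell^j$ divides all its values. Then $w=\ell^{-j}(u-t_m)\bmod\ell$ is a nonzero class function. Its translates span a quotient of the module spanned by those of $u-t_m$, so there are at most $\ell^{2n^2}$ of them. Thus $w$ factors through a quotient of $G$ of order at most $\ell^{2n^2}$, and $w(\Frob_\fq)\neq0$ for some test prime $\fq$. This is a contradiction.
\end{proof}

\section{Algorithms for number fields}\label{S:fields}

Our reference for standard algorithms is Lenstra \cite{Lenstra}. One can factor polynomials over number fields in polynomial time, and so compute composita, automorphisms and fixed fields. Since integers can be factored by Shor's algorithm \cite{Shor}, one can also compute rings of integers, prime decompositions and valuations in polynomial time. The Frobenius class of a prime $\fq$ is computed in time polynomial in the size of the field and in $\log N\fq$.

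Whenever we construct a field $K$, we represent it by the multiplication table of an LLL-reduced basis of $\Z_K$. This has size polynomial in $\log|d_K|$, and so do embeddings between fields represented in this way. By (\ref{disc}), an admissible field has size polynomial in its degree and $\log\ell$.

The essential quantum ingredient is the following theorem, which extends work of Eisentr\"ager, Hallgren, Kitaev and Song \cite{EHKS}.

\begin{theorem}[{Biasse--Song \cite[Theorem 1]{BS}}]\label{units}
Given a number field $k$ and a finite set $\Sigma'$ of its primes, generators of the group of $\Sigma'$-units can be computed in time polynomial in $[k:\Q]$, $\log|d_k|$, $\#\Sigma'$ and $\max_{\fq\in\Sigma'}\log N\fq$. The generators are returned in compact form, as unexpanded products of powers of elements of $k$.
\end{theorem}

One can check whether such a product is a $\Sigma'$-unit by computing valuations, and one can pool the outputs of several runs. So the probability of failure can be made exponentially small. Doing this for every call multiplies a total running time $\tau$ by $O(\log\tau)$, and we will not mention it again.

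Let $X_\Sigma(k,r)$ denote the group of continuous homomorphisms $\Gal(\overline k/k)\to\Z/r\Z$ which are unramified at all finite primes not above the set $\Sigma$ of rational primes.

\begin{prop}\label{kummer}
Let $r\ge2$, let $k$ contain $\mu_r$, and let $\Sigma$ contain the primes dividing $rd_k$. In time polynomial in $r$, $\log|d_k|$ and $\sum_{p\in\Sigma}\log p$, one can compute:
\begin{enumerate}
\item[(a)] an $\Aut(k)$-stable set $\cQ$ of primes not above $\Sigma$, of polynomially bounded norm, such that each $\chi\in X_\Sigma(k,r)$ is determined by the values $\chi(\Frob_\fq)$ with $\fq\in\cQ$;
\item[(b)] elements of $k^\times$ whose Kummer characters generate $X_\Sigma(k,r)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply (\ref{disc}) and Theorem \ref{cheb} to the cyclic extensions of $k$ of degree at most $r$ which are unramified outside $\Sigma$. Let $\cQ$ consist of all primes not above $\Sigma$ with norm below the resulting bound. This gives (a).

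Let $\Sigma'$ consist of $\cQ$ and the primes above $\Sigma$. By (a), no nonzero homomorphism from the class group to $\Z/r\Z$ vanishes on $\cQ$. So the $\Sigma'$-class group has order prime to $r$. Kummer theory identifies $X_\Sigma(k,r)$ with the group of classes in $k^\times/k^{\times r}$ whose valuations outside $\Sigma$ are divisible by $r$, and it follows that every such class contains a $\Sigma'$-unit.

Compute the $\Sigma'$-units by Theorem \ref{units}. In each generator reduce the exponents modulo $r$ and expand the product; the result has polynomial size. Finally, impose the conditions on the valuations at $\cQ$ by linear algebra over $\Z/r\Z$.
\end{proof}

The value of a Kummer character at $\Frob_\fq$ is a power residue symbol, computable in polynomial time. Automorphisms of $k$ act on characters by conjugation, and so by permuting their values on $\cQ$. Hence linear algebra finds the characters fixed by given automorphisms and those with prescribed values at given primes. We can then construct the field cut out by any one of them.

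\begin{prop}\label{enum}
For $D\ge\ell$, the admissible extensions of $F$ of degree at most $D$ can be listed in time $\exp(O(D\log^4D))$.
\end{prop}

\begin{proof}
Such a field $K$ has degree $d\ll D$ over $\Q$, and $|d_K|^{1/d}=D^{O(1)}$ by (\ref{disc}). If $d$ is bounded, then $K$ has an integral generator of height $D^{O(1)}$ by Minkowski's theorem, and we list minimal polynomials.

For large $d$ we use a theorem of Couveignes \cite[Theorem 1]{Couveignes}. It provides integers $r,e\ll\log d$ with $\binom{e+r}{r}\ll d\log d$, and polynomials $E_1,\dots,E_r\in\Z[x_1,\dots,x_r]$ of degree at most $e$ with coefficients bounded by $(d\,|d_K|^{1/d})^{O(\log d)}$, such that $K$ is a factor of the finite \'etale algebra
\[ \Q[x_0,\dots,x_r]\big/\bigl(E_1,\dots,E_r,\ x_0\det(\partial E_i/\partial x_j)_{1\le i,j\le r}-1\bigr). \]
There are $\exp(O(D\log^4D))$ such systems. Each is zero-dimensional and can be solved in time $\exp((\log D)^{O(1)})$ \cite{LL}. Among the factors, taken with all embeddings of $F$, we keep those which are admissible of degree at most $D$.
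\end{proof}

\section{Computing in an $\ell$-adic tower}\label{S:tower}

In this section we suppose that $Q_\fq$ is known at the test primes for $\ell$, and we compute the table of $t_m$. There are two steps: we produce a short list of candidates for the next field in the tower, and we recognize the right one. We begin with the second step. We work with the modules $T_m$ because, when $\rbar$ is reducible, the trace does not determine the representation modulo $\ell^m$.

\begin{alg}\label{recognize}
Suppose given the table of $t_m$, an admissible Galois extension $L\supset K_m$ of $F$, and generators $g_1,\dots,g_s$ of $\Gal(L/F)$. This algorithm returns the table of $t_{m+1}$ if $K_{m+1}\subset L$ and reports failure otherwise. Its running time is polynomial in $[L:F]$ and $\ell^{m+s+1}$.
\begin{enumerate}
\item Run through all choices of:
\begin{itemize}
\item a $\Z/\ell^{m+1}\Z$-module $V$ with at most $n^2$ generators;
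\item a surjection $V\to T_m$ whose kernel has order at most $\ell^{n^2}$;
\item for each $i$, an endomorphism of $V$ lifting the action of $g_i$ on $T_m$;
\item an element $v\in V$ and a linear form $\epsilon:V\to\Z/\ell^{m+1}\Z$.
\end{itemize}
\item Test whether the endomorphisms define an action of $\Gal(L/F)$, and whether $u(g)=\epsilon(gv)$ is a class function which agrees with $t_{m+1}$ at the test primes.
\item If some choice passes, return $u$ and the fixed field of its stabilizer. Otherwise report failure.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of correctness]
The translates of $u$ span a subquotient of $V$, so $u$ has rank at most $n^2$. By Lemma \ref{faltings}, any $u$ which passes is equal to $t_{m+1}$. Conversely, suppose $K_{m+1}\subset L$. Take $V=T_{m+1}$ and $v=t_{m+1}$, and let $\epsilon$ be evaluation at $1$. This choice occurs in Step 1, by Lemma \ref{tower}(a), and it passes.

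Up to isomorphism there are at most $(m+2)^{n^2}$ modules $V$. Each has $\ell^{O(m+1)}$ elements, linear forms, endomorphisms and maps to $T_m$. Two lifts of the action of $g_i$ differ by a map from $V$ to the kernel, so there are at most $\ell^{n^4}$ of them. The number of choices is therefore $\ell^{O(m+s+1)}$.
\end{proof}

For an admissible field $L\supset F'$, write $X(L)=X_{S\cup\{\ell\}}(L,\ell)$. The order of this group is exponential in the degree of $L$, so we cannot try all its elements. The next lemma shows that few of them are Galois invariant.

\begin{lemma}\label{count}
Let $L$ be admissible and Galois over $F'$, and suppose that $P=\Gal(L/F')$ is an $\ell$-group with at most $d$ generators. Then
\[ \#X(L)^P\le\#X(F')\cdot(\#P)^{d+1},\qquad\text{and}\qquad \#X(F')=\exp\bigl(O(\ell^{n^2+1}\log\ell)\bigr). \]
\end{lemma}

\begin{proof}
The inflation-restriction sequence contains the exact piece
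\[ X(F')\to X(L)^P\to H^2(P,\F_\ell). \]
If $Z\subset P$ is central of order $\ell$, the Hochschild--Serre spectral sequence gives
\[ \dim H^2(P,\F_\ell)\le\dim H^2(P/Z,\F_\ell)+\dim H^1(P/Z,\F_\ell)+1. \]
The middle term on the right is at most $d$. By induction, $\#H^2(P,\F_\ell)\le(\#P)^{d+1}$, which proves the first bound.

By Kummer theory and the unit theorem, $\#X(F')$ is at most $\ell^{(\#S+2)[F':\Q]}$ times the class number of $F'$, and the class number is $|d_{F'}|^{O(1)}$. Since $[F':F]\le\ell^{n^2+1}$, the second bound follows from (\ref{disc}).
\end{proof}

\begin{alg}\label{climb}
Given $\ell$, $\lambda$, an integer $m\ge1$ and the polynomials $Q_\fq$ at the test primes for $\ell$, this algorithm returns the table of $t_m$ in time
\begin{equation}\label{cost}
\exp\bigl(O(\ell^{n^2+1}\log\ell)\bigr)\cdot\ell^{O(m)}.
\end{equation}
\begin{enumerate}
\item List the admissible Galois extensions of $F$ of degree at most $\ell^{n^2}$. Apply Algorithm \ref{recognize} to each of them and the trivial table of $t_0$, until the table of $t_1$ is found. Let $F':=K_1(\mu_\ell)$ and $j:=1$.
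\item If $j=m$, return the table of $t_j$. Otherwise let $\mathcal L:=\{K_jF'\}$.
\item Repeat the following $n^2$ times. For each $L$ currently in $\mathcal L$ and each nonzero $\chi\in X(L)$ fixed by $\Gal(L/F')$, construct the field $L_\chi$ cut out by $\chi$. Add $L_\chi$ to $\mathcal L$ if $\Gal(L_\chi/F')$ has at most $2n^4$ generators.
\item Apply Algorithm \ref{recognize} to the table of $t_j$ and each $L\in\mathcal L$ which is Galois over $F$, until the table of $t_{j+1}$ is found. Let $j:=j+1$ and return to Step 2.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of correctness]
Step 1 succeeds because $[K_1:F]\le\ell^{n^2}$. In Step 3, each $L_\chi$ is a Galois $\ell$-extension of $F'$, since $\chi$ is invariant. A minimal generating set of its Galois group is found from the Frattini quotient.

By Lemma \ref{tower}, the group $\Gal(K_{j+1}F'/K_jF')$ is a normal subgroup of order at most $\ell^{n^2}$ in the $\ell$-group $\Gal(K_{j+1}F'/F')$. So $K_{j+1}F'$ is reached from $K_jF'$ by at most $n^2$ extensions of degree $\ell$, each of them Galois and central over $F'$. Each is cut out by an invariant character. The Galois groups over $F'$ which arise are quotients of $\Gal(K_{j+1}F'/F')$, so they have at most $2n^4$ generators. Therefore $K_{j+1}F'\in\mathcal L$, and Step 4 succeeds.

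We now bound the running time. All fields which occur have degree $\ell^{O(m)}$. The list in Step 1 is made in time $\exp(O(\ell^{n^2}\log^4\ell))$ by Proposition \ref{enum}. The invariant characters in Step 3 are found by Proposition \ref{kummer}. By Lemma \ref{count} with $d=2n^4$, each of the $n^2$ rounds multiplies $\#\mathcal L$ by a factor of the form (\ref{cost}). Finally, a group of order $\ell^{O(1)}$ has $O(\log\ell)$ generators, which can be found greedily. This applies to the groups in Step 1 and to $\Gal(F'/F)$, so we may take $s=O(\log\ell)$ in every call to Algorithm \ref{recognize}. Each call then costs $\ell^{O(m+\log\ell)}$, and (\ref{cost}) follows.
\end{proof}

\section{Computing Hecke eigenvalues}\label{S:eigen}

Let $\ell$ be split and let $\fp\nmid\ell$ have norm $q$. From the table of $t_m$ we read off $t_m(\Frob_\fp^i)$ for $i\le n$, in time polynomial in $\ell^m$ and $\log q$. Newton's identities then give $\lambda(Q_\fp)$ modulo $\ell^m$. Doing this for every $\lambda$, we obtain $q^cQ_\fp$ modulo $\ell^m\Z_E$.

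By property (ii), there is a constant $c'$ such that the coefficients of $q^cQ_\fp$ have coordinates smaller than $q^{c'}/2$ in absolute value in a fixed basis of $\Z_E$. So $Q_\fp$ can be recovered from the residue of $q^cQ_\fp$ modulo any integer $M\ge q^{c'}$.

Algorithm \ref{climb} needs the polynomials at the test primes, and as $\ell$ grows these exceed any fixed bound $B$. We first show how to compute them.

\begin{prop}\label{slow}
There is a constant $B=B(F,E,n,S)$ such that, given the $Q_\fq$ with $N\fq\le B$, one can compute any $Q_\fp$ in time $(N\fp)^{O(1)}$.
\end{prop}

\begin{proof}
Let $\ell_0$ be the least split prime. Choose $B$ larger than the norms of the test primes for $\ell_0$ and of the primes above $\ell_0$. If $q=N\fp>B$, run Algorithm \ref{climb} for each $\lambda:E\to\Q_{\ell_0}$, with the least $m$ such that $\ell_0^m\ge q^{c'}$. Since $\ell_0$ is fixed, the time (\ref{cost}) is $q^{O(1)}$.
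\end{proof}

\begin{alg}\label{final}
Given the data of Theorem \ref{main}, this algorithm returns $Q_\fp$.
\begin{enumerate}
\item Let $y:=(\log q)^{1/(n^2+2)}$, and let $\Lambda$ be the set of split primes $\ell\le y$ with $\fp\nmid\ell$. If $\Lambda$ is empty, compute $Q_\fp$ by Proposition \ref{slow} and stop.
\item Let $m$ be the least integer such that $M:=\prod_{\ell\in\Lambda}\ell^m\ge q^{c'}$.
\item For each $\ell\in\Lambda$, compute $Q_\fq$ at the test primes for $\ell$ by Proposition \ref{slow}. Then compute the table of $t_m$ for each $\lambda:E\to\Q_\ell$ by Algorithm \ref{climb}.
\item Compute $q^cQ_\fp$ modulo $M$ by the Chinese remainder theorem, and return $Q_\fp$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem \ref{main}]
The output is correct by the discussion above. The split primes have positive natural density, so $\sum_{\ell\in\Lambda}\log\ell\gg y$ for large $q$. Hence $m\ll(\log q)/y=y^{n^2+1}$. The test primes have norm $y^{O(1)}$, so their polynomials are found in time $y^{O(1)}$. By (\ref{cost}), each of the $O(y)$ tables is computed and evaluated in time
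\[ \exp\bigl(O(y^{n^2+1}\log y+m\log y)\bigr)=\exp\bigl(O(y^{n^2+1}\log y)\bigr). \]
This is the bound claimed.
\end{proof}

\section{Irreducible residual representations}\label{S:irred}

In this section $n\ge2$. When $\rbar$ is absolutely irreducible, the search for $K_1$ can be confined to fields of smaller degree, and the later searches can be replaced by linear algebra. We use Proposition \ref{slow} freely. It gives the value of $t$ at any power of $\Frob_\fq$, and so at Frobenius elements of primes of extensions of $F$ as well.

\subsection*{The first layer}

\begin{prop}\label{first}
In time $\exp(O(\ell^{n-1}\log^4\ell))$ one can decide whether $\rbar$ is absolutely irreducible and, if it is, compute the table of $t_1$.
\end{prop}

\begin{proof}
Let $\Sigma$ consist of $S$ and the primes dividing $\ell(\ell-1)$. Let $K/F$ be Galois of degree $\ell^{O(1)}$ and unramified outside $\Sigma$. By Theorem \ref{cheb} for $KK_1/F$, we have $K_1\subset K$ if and only if, for the primes $\fq$ outside $\Sigma$ with norm below a suitable bound $\ell^{O(1)}$, the value $t_1(\Frob_\fq)$ depends only on the Frobenius class of $\fq$ in $K$. So we can test this inclusion in time $\ell^{O(1)}$, and when it holds we obtain the table of $t_1$. By Burnside's theorem, $\rbar$ is absolutely irreducible if and only if $\dim T_1=n^2$, which can be read from the table. It therefore suffices to produce a list of such fields $K$, one of which contains $K_1$ whenever $\rbar$ is absolutely irreducible.

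Using Proposition \ref{enum}, run through all $(n+1)$-tuples of admissible extensions of degree at most $2\ell^{n-1}$. Build the compositum $K^\flat$ of their Galois closures over $F$ one root at a time, and abandon the tuple if the degree exceeds $\ell^{n^2}$. Let $k=K^\flat(\mu_{\ell-1})$, and identify $\Z/(\ell-1)\Z$ with $\F_\ell^\times$. With $\cQ$ as in Proposition \ref{kummer}, solve for $\psi\in X_\Sigma(k,\ell-1)$ such that
\[ \psi(\Frob_\fQ)=n^{-1}t_1(\Frob_\fQ)\qquad(\fQ\in\cQ). \]
If there is a solution and the field $K$ that it cuts out is Galois over $F$, add $K$ to the list.

Suppose that $\rbar$ is absolutely irreducible. Its trace lies in $\F_\ell$, so it can be realized over $\F_\ell$. Consider the tuple of fixed fields of the stabilizers of $n+1$ points in general position in $\mathbb P^{n-1}(\F_\ell)$. These have degree at most $2\ell^{n-1}$, and $K^\flat$ is the field cut out by the projective representation. So $\rbar$ restricts to a scalar character over $k$. This character is the unique solution $\psi$, and $K=K_1(\mu_{\ell-1})$.
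\end{proof}

\subsection*{The higher layers}

\begin{prop}\label{higher}
If $\rbar$ is absolutely irreducible and $m\ge1$, then the table of $t_{m+1}$ can be computed from that of $t_m$ in time $\ell^{O(m)}$.
\end{prop}

\begin{proof}
By Carayol \cite[Th\'eor\`eme 2]{Carayol}, we may assume that $\rho$ takes values in $\GL_n(\Z_\ell)$. Its image spans $\M_n(\Z_\ell)$, so $K_m$ is the field cut out by $\rho$ modulo $\ell^m$. Let $L=K_m(\mu_\ell)$ and let $H\subset G$ be the subgroup fixing $L$. The congruence
\[ \rho(z)\equiv1+\ell^mY(z)\pmod{\ell^{m+1}}\qquad(z\in H) \]
defines a homomorphism $Y:H\to\M_n(\F_\ell)$ which cuts out $K_{m+1}(\mu_\ell)$.

For $g\in\Gal(L/F)$ of order $e$ prime to $\ell$, put
\[ \chi_g(z)=\tr\bigl(Y(z)\rbar(g)\bigr). \]
This is an element of $X(L)$ fixed by $g$. Since $\ell\ge2n+2$, the elements of $\rbar(G)$ of order prime to $\ell$ span $\M_n(\F_\ell)$, by a theorem of Guralnick, Herzig, Taylor and Thorne \cite[Theorem 9]{GHTT}. Each of them lifts to such a $g$. Hence the $\chi_g$ together cut out $K_{m+1}(\mu_\ell)$.

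We compute $\chi_g$ as follows. Let $k$ be the fixed field of $g$. Let $\fq$ be a prime of $k$, not above $S\cup\{\ell\}$, whose Frobenius element $x\in G$ restricts to $g$. Then the prime $\fQ$ of $L$ above $\fq$ has Frobenius element $x^e$, and
\begin{equation}\label{readoff}
\ell^m\chi_g(\Frob_\fQ)\equiv t(x^{e+1})-t(x)\pmod{\ell^{m+1}}.
\end{equation}
If $N\fq=\ell^{O(m)}$, the right side is computed in time $\ell^{O(m)}$ by Proposition \ref{slow}.

We claim that these equations determine $\chi_g$ among the characters fixed by $g$. Let $\chi\in X(L)$ be nonzero and fixed by $g$. For $z\in H$ and any lift $x$ of $g$ we have
\[ \chi((zx)^e)=e\chi(z)+\chi(x^e). \]
So $x\mapsto\chi(x^e)$ is not identically zero on the lifts of $g$. This function depends only on the image of $x$ in the abelian group $\Gal(L_\chi/k)$. By Theorem \ref{cheb}, it is nonzero at the Frobenius element of some $\fq$ as above, with norm below a bound $\ell^{O(m)}$ which does not depend on $\chi$. This proves the claim.

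Thus Proposition \ref{kummer} and linear algebra give every $\chi_g$, and so the field $K_{m+1}(\mu_\ell)$. By Theorem \ref{cheb} again, each conjugacy class of its Galois group over $F$ is represented by a prime of norm $\ell^{O(m)}$. Evaluating $t$ at these primes gives the table of $t_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In Algorithm \ref{final}, take $y=(\log q)^{1/n}$. Keep in $\Lambda$ only the irreducible primes, as detected by Proposition \ref{first}, and compute the tables by Propositions \ref{first} and \ref{higher}. By hypothesis we still have $\sum_{\ell\in\Lambda}\log\ell\gg y$, so $m\ll y^{n-1}$. The running time is $\exp(O(y^{n-1}\log^4y+m\log y))$, as required.
\end{proof}

\subsection*{Rank two}

Let $\pi$ be as in the introduction, with $n=2$ and without complex multiplication. Then the Zariski closure of the image of every $\rho_\lambda$ contains $\SL_2$; see \cite[\S7.1]{ACC}, after base change to a CM quadratic extension if $F$ is totally real. The following lemma therefore completes the proof of the theorem in the introduction. Results of this kind are well known for Dirichlet density \cite[\S7.1]{ACC}. We include a proof because we need natural density.

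\begin{lemma}
Suppose that $n=2$ and that the Zariski closure of the image of every $\rho_\lambda$ contains $\SL_2$. Then the split primes which are not irreducible have natural density zero.
\end{lemma}

\begin{proof}
Let $\Theta\subset E^\times/E^{\times2}$ be generated by the products of two nonzero discriminants of polynomials $Q_\fq$. We claim that $\Theta$ is infinite. If not, there are a split prime $\ell$ and an embedding $\lambda$ under which all of $\Theta$ becomes square. By continuity, the nonzero discriminants of the elements of $\rho_\lambda(G)$ then lie in one class of $\Q_\ell^\times/\Q_\ell^{\times2}$.

The $\Q_\ell$-span of $\rho_\lambda(G)$ is a quaternion algebra $D$. By the hypothesis on the Zariski closure, the Lie algebra of $\rho_\lambda(G)$ contains the subspace $D^0$ of elements of trace zero. For small $Y\in D^0$, the discriminant of $\exp Y$ is $-\nrd Y$ times a nonzero square. But a nondegenerate ternary quadratic form over $\Q_\ell$ represents more than one square class. This proves the claim.

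Now suppose that $\ell$ is split and that $\rbar_\lambda$ has semisimplification $\psi_1\oplus\psi_2$ over $\overline\F_\ell$. Either both characters take values in $\F_\ell$, or $\psi_2=\psi_1^\ell$ and both take values in $\F_{\ell^2}$. In each case the nonzero values of $(\psi_1-\psi_2)^2$ lie in one square class of $\F_\ell^\times$. So, given $j$ independent elements of $\Theta$, all but finitely many such $\lambda$ send each of them to a square. By the Chebotarev density theorem, the corresponding primes of $E$ have upper density at most $2^{-j}$. As $j$ is arbitrary, the lemma follows.
\end{proof}

\section{Comments}\label{S:comments}

Our results concern a fixed form and a large prime. The implied constants are large and we have not tried to reduce them. For the primes which occur in tables, the cohomological methods remain the ones to use.

One would like a classical algorithm running in time polynomial in $\log q$, and our method falls short of this in two separate places. First, Theorem \ref{units} is applied to fields whose degree may be a fixed power of the total running time, where the known classical algorithms for $S$-units are far too slow. Together with integer factorization, this is the only quantum step. So Theorems \ref{main} and \ref{sharp} hold for a classical randomized algorithm with oracles for these two problems.

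Second, we find the residual field $K_1$ by exhaustive search, and this is what keeps the primes $\ell$ small. If $K_1$ could be constructed in time polynomial in $\ell$, then Algorithm \ref{final} with $y\asymp\log q$ and $m=1$ would run in polynomial time. We do not know how to do this even for Bianchi forms.

\end{document}
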